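\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\DTW}{\mathit{DTW}}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}

\title{Optimal-Time Approximation of Dynamic Time Warping\\ on Run-Length Encoded Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic Time Warping (DTW) is a standard way of comparing time series. For run-length encoded strings with $k$ and $\ell$ runs, Xi and Kuszmaul gave a $(1+\eps)$-approximation in $\tilde O(k\ell/\eps^3)$ time, and Boneh, Golan, Mozes, and Weimann later gave an exact algorithm with running time $\tilde O(k\ell)$. In both, the time per pair of runs grows with the input.

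We give a deterministic $(1+\eps)$-approximation that takes $O(k\ell\log(1/\eps))$ time and $O(\min\{k,\ell\}/\eps)$ space, for arbitrary run lengths and arbitrary nonnegative letter distances. For fixed $\eps$ the time is $O(k\ell)$, which is optimal, and the space is linear.

We also prove that the factor $\log(1/\eps)$ is necessary for algebraic algorithms that, like ours, report prefix distances as the runs of one string arrive. For $k=\ell$, the complexity of this online problem is $\Theta(k^2\log\min\{1/\eps,k\})$ at every accuracy, from constant $\eps$ down to exact computation. The lower bound is unconditional and allows randomization.
\end{abstract}

\section{Introduction}

Dynamic Time Warping (DTW) compares two time series while allowing either one to be slowed down locally. It originates in Vintsyuk's work on speech~\cite{V68} and is now a basic tool of time-series analysis.

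Fix an alphabet $\Sigma$ and a function $\delta:\Sigma\times\Sigma\to\mathbb R_{\ge0}$, which need not be a metric. A \defn{time warp} of a string is obtained by writing each of its letters one or more times in place. The distance between strings $x$ and $y$ is
\[
\DTW(x,y)=\min_{x',y'}\sum_p\delta(x'_p,y'_p),
\]
where the minimum is over time warps $x'$ of $x$ and $y'$ of $y$ that have the same length.

The textbook dynamic program spends constant time per pair of letters and stores one row of its table. Under the Strong Exponential Time Hypothesis, its running time cannot be improved by a polynomial factor~\cite{ABV15,BK15}.

Suppose now that $x$ and $y$ have total length $n$ but consist of only $k$ and $\ell$ runs of equal letters. One would like to spend constant time per pair of \emph{runs}. Froese, Jain, Rymar, and Weller~\cite{FJRW} achieved $O(k^2\ell+k\ell^2)$ time. Xi and Kuszmaul~\cite{XK22} obtained a $(1+\eps)$-approximation in $O((k\ell/\eps^3)\operatorname{polylog}n)$ time when letter distances are $O(\log n)$-bit integers, with $\eps^2$ in place of $\eps^3$ for Hamming distances. Boneh, Golan, Mozes, and Weimann~\cite{BGMW24} then gave an exact algorithm that takes $O(k\ell\operatorname{polylog}(k\ell))$ time. Recently, Wang~\cite{W26} showed that, under the Orthogonal Vectors Hypothesis, even a constant-factor approximation cannot be polynomially faster.

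These results settle the exponent. They leave open how much time each pair of runs requires, and whether approximation reduces it. Memory is also a concern, since both near-quadratic algorithms build structures whose size can be of order $k\ell$ or more.

\paragraph{This paper: The Cost of Accuracy.}
We show that the time per pair of runs can be bounded in terms of the accuracy alone. Our algorithm (Theorem~\ref{thm:main}) computes a $(1+\eps)$-approximation of $\DTW(x,y)$ in
\[
O(k\ell\log(1/\eps))\text{ time}\qquad\text{and}\qquad O(\min\{k,\ell\}/\eps)\text{ space}.
\]
It is deterministic and places no restriction on the run lengths or the letter distances. In the integer setting of~\cite{XK22}, the same bounds hold on a word RAM (Theorem~\ref{thm:word}). For fixed $\eps$, we thus use the same resources as the textbook algorithm does on uncompressed strings of lengths $k$ and $\ell$. This time is optimal for general $\delta$ (Observation~\ref{obs:query}).

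Our algorithm is \defn{online}. It reads the runs of $y$ one at a time, and after each one it reports the approximate distance from the current prefix of $y$ to every prefix of $x$ that ends with a complete run. The textbook algorithm and that of~\cite{BGMW24} can also be run in this way. We prove that every online algorithm based on arithmetic and comparisons needs
\[
\Omega(k\ell\log\min\{1/\eps,k,\ell\})
\]
time (Theorem~\ref{thm:lower}). Our upper bound stops growing at $\eps=1/(k+\ell)$, where the algorithm becomes exact. The two bounds therefore match for every $\eps$ when $k$ and $\ell$ are polynomially related, and for all $k$ and $\ell$ when $1/\eps$ is at most polynomial in $\min\{k,\ell\}$. This lower bound does not apply to algorithms that see both strings in advance.

\paragraph{Other related work.}
Clifford, Gawrychowski, Kociumaka, Martin, and Uzna\'nski~\cite{CGKMU19} computed the edit distance of run-length encoded strings by propagating piecewise linear functions. Boneh et al.~\cite{BGMW24} carried this approach over to DTW. Our block recurrence is a continuous form of theirs, and our data structure follows their idea of performing some updates explicitly and deferring the others. From~\cite{XK22} we take the idea of snap points, and the observation that the surplus length of a run can be spent in a single cheapest block. Our placement of the snap points and our error analysis are different.

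The lower bound uses the information-transfer method and the bit-reversal ordering of P\u{a}tra\c{s}cu and Demaine~\cite{PD06}. Clifford, Jalsenius, and Sach~\cite{CJS15} applied that method to online edit distance. For DTW parameterized by the distance instead of the number of runs, see~\cite{K19,BGK26}.

\section{Technical Overview}

\paragraph{DTW as a covering problem.}
View each run of $x$ as a column and each run of $y$ as a row. An alignment is a staircase of blocks with a weight on each block, such that every column and row receives total weight at least its length. Multiplying all weights by $1+\eps$ multiplies the cost by $1+\eps$, and it gives every run a surplus equal to an $\eps$ fraction of its length. We pay for all rounding errors out of this surplus. Since the errors are measured in length, the magnitudes of the letter distances play no role.

\paragraph{Snap points that move.}
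The state of the dynamic program is the weight that the current column or row has received so far. We round this state down to one of $O(1/\eps)$ evenly spaced snap points. With a fixed grid, a long column would lose weight at every row that it crosses. We therefore shift the grid by the height of each row. A suitably normalized alignment then loses weight only twice per run.

\paragraph{Rounding only occasionally.}
Visiting every snap point would take $\Theta(k\ell/\eps)$ time. Instead, we propagate piecewise linear functions exactly, and round a function only when its representation has grown to a large multiple of $1/\eps$. Each block adds only a constant to the total size, so rounding is rare. All search trees have size $O(1/\eps)$, and each block takes $O(\log(1/\eps))$ amortized time.

\paragraph{Why the logarithm is needed.}
We build gadgets with $\eps^{-\Theta(1)}$ rows in which prefix distances are sums along diagonals. These sums are small enough for a $(1+\eps)$-approximation to reveal them exactly. We choose the row heights so that, at each of $\Theta(\log(1/\eps))$ time scales, the outputs in one interval determine half of the random inputs of the preceding interval. An online algorithm has to pay for each scale separately.

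\section{Preliminaries}

Write $x=a_1^{w_1}\cdots a_k^{w_k}$ and $y=b_1^{h_1}\cdots b_\ell^{h_\ell}$. Column $i$ has length $w_i$, row $j$ has length $h_j$, and \defn{block} $(i,j)$ has cost $\delta_{i,j}=\delta(a_i,b_j)$. Columns are numbered from left to right and rows from bottom to top. Let $D_{i,j}$ be the DTW distance between the first $i$ runs of $x$ and the first $j$ runs of $y$. A $(1+\eps)$-approximation of $D$ is a number in $[D,(1+\eps)D]$. We write $u^+=\max\{u,0\}$, take logarithms to base two, and interpret $1/0$ as $\infty$.

Unless stated otherwise, we work on a real RAM with $+,-,\times,\div$ and comparisons, but no floor operation. Evaluating $\delta$ takes constant time. Space bounds exclude the read-only input.

\begin{definition}
A \defn{schedule} ending at $(i,j)$ is a sequence of blocks from $(1,1)$ to $(i,j)$, each directly above or directly to the right of its predecessor, with a nonnegative real weight on each block. Its cost is the sum of weight times cost over its blocks. The \defn{load} of a column or row is the total weight of its blocks. A column or row is \defn{covered} if its load is at least its length.
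\end{definition}

\begin{lemma}\label{lem:schedule}
$D_{i,j}$ is the minimum cost of a schedule that ends at $(i,j)$ and covers columns $1,\dots,i$ and rows $1,\dots,j$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\subsection{Computing DTW Distance with Boundary Functions}

For $t\in[0,w_i]$, let $f_{i,j}(t)$ be the minimum cost of a schedule that ends at $(i,j)$, covers columns $1,\dots,i-1$ and rows $1,\dots,j$, and gives column $i$ load at least $t$. Define $g_{i,j}$ on $[0,h_j]$ by exchanging the roles of rows and columns. We picture $f_{i,j}$ on the upper side of the block and $g_{i,j}$ on its right side. By Lemma~\ref{lem:schedule}, $D_{i,j}=f_{i,j}(w_i)$.

Fix a block, and abbreviate $w=w_i$, $h=h_j$, and $c=\delta_{i,j}$. Its \defn{inputs} are $f=f_{i,j-1}$ and $g=g_{i-1,j}$, where $f_{i,0}$ and $g_{0,j}$ are identically $\infty$. A schedule enters the block from below or from the left and places some weight $z$ on it. Hence the \defn{outputs} of the block are
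\begin{equation}\label{eq:rec}
\begin{aligned}
f_{i,j}(t)&=\min\Big\{\min_{z\ge h}\big[f((t-z)^+)+cz\big],\ \min_{z\ge t}\big[g((h-z)^+)+cz\big]\Big\},\\
g_{i,j}(t)&=\min\Big\{\min_{z\ge w}\big[g((t-z)^+)+cz\big],\ \min_{z\ge t}\big[f((w-z)^+)+cz\big]\Big\}.
\end{aligned}
\end{equation}
The exception is the first block, where $f_{1,1}(t)=c\max\{t,h\}$ and $g_{1,1}(t)=c\max\{t,w\}$.

Let $\mu=\min\{f(0),g(0)\}$, except that $\mu=0$ in the first block. The \defn{cap} of $f$ is
\[
\bar f(t)=\min\Big\{\mu+ct,\ \min_{0\le u\le t}\big[f(u)+c(t-u)\big]\Big\},
\]
and $\bar g$ is defined in the same way. This is the ``linear wave'' of~\cite{BGMW24}.

\begin{lemma}\label{lem:block}
Let each of $f,g$ be either identically $\infty$ or an arbitrary continuous, nondecreasing, piecewise linear function, with $\mu$ finite. Then the outputs defined above satisfy
\[
f_{i,j}(t)=\begin{cases}\bar g(h-t)+ct,&t\le h,\\ \bar f(t-h)+ch,&t\ge h,\end{cases}
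\qquad
g_{i,j}(t)=\begin{cases}\bar f(w-t)+ct,&t\le w,\\ \bar g(t-w)+cw,&t\ge w.\end{cases}
\]
They are continuous and piecewise linear, with all slopes in $[0,c]$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\section{A $(1+\eps)$-Approximation in $O(k\ell\log(1/\eps))$ Time}

We first describe how to round a boundary function. Fix a positive integer $q$, and let $\eta_i=w_i/q$. Define offsets by
\[
\phi_{i,0}=0,\qquad \phi_{i,j}=\big(\phi_{i,j-1}+\min\{h_j,w_i\}\big)\bmod w_i .
\]
Each reduction modulo $w_i$ takes one comparison and at most one subtraction.

\begin{definition}
The \defn{snap points} on the upper side of block $(i,j)$ are the elements of
\[
S_{i,j}=\{0,w_i\}\cup\big([0,w_i]\cap(\phi_{i,j}+\eta_i\mathbb Z)\big).
\]
Let $f$ be a function on this side with slopes in $[0,c]$, where $c=\delta_{i,j}$. To \defn{coarsen} $f$ is to replace it, between each two consecutive snap points $p<p'$, by
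\[
t\mapsto\min\{f(p)+c(t-p),\ f(p')\}.
\]
Snap points and coarsening on right sides are defined by exchanging rows and columns.
\end{definition}

A side has at most $q+2$ snap points, which can be listed from its offset in $O(q)$ time. Coarsening never decreases a function, preserves its values at the snap points, and keeps it continuous with slopes in $[0,c]$.

The next lemma is the heart of the analysis. It allows us to coarsen wherever it is convenient.

\begin{lemma}\label{lem:approx}
Evaluate the recurrence~\eqref{eq:rec} block by block, coarsening an arbitrary subset of the outputs before they are used as inputs. Call the resulting functions $\tilde f_{i,j}$ and $\tilde g_{i,j}$. Then, for all $i$ and $j$,
\[
D_{i,j}\le\tilde f_{i,j}(w_i)\le(1+2/q)D_{i,j}.
\]
\end{lemma}
\begin{proof}
The first inequality holds because~\eqref{eq:rec} is monotone in its inputs. For the second, it suffices to treat $(i,j)=(k,\ell)$, since the same argument applies to any pair of prefixes. All computed functions are nondecreasing by Lemma~\ref{lem:block}.

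\emph{Step 1: normalizing a schedule.}
Take an optimal schedule from Lemma~\ref{lem:schedule} and multiply its weights by $1+2/q$. Call a block \emph{vertical} if it has both a predecessor and a successor in its own column. A vertical block $(i,j)$ is the only block of its row, so its weight is at least $h_j$. In each column, reduce the weight of every vertical block to the length of its row, and give all the removed weight to a cheapest vertical block of that column. Treat the \emph{horizontal} blocks of each row symmetrically.

These changes do not increase the cost. They alter the load only of rows and columns that consist of a single block, and those remain covered. We obtain a schedule of cost at most $(1+2/q)D_{k,\ell}$ that covers every row and column and has the following properties, together with their analogues for rows:
\begin{enumerate}
\item[(a)] if column $i$ contains at least two blocks, its load is at least $w_i+2\eta_i$;
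\item[(b)] in each column, all vertical blocks $(i,j)$ except at most one have weight exactly $h_j$.
\end{enumerate}

\emph{Step 2: rounding the loads.}
Suppose that the blocks in column $i$ are $(i,j_0),\dots,(i,j_1)$, with weights $z_{j_0},\dots,z_{j_1}$. Put $t_{j_0-1}=0$. For $j_0\le j\le j_1$, let $t_j$ be the largest element of $S_{i,j}$ that is at most $t_{j-1}+z_j$. We call $t_{j-1}$ and $t_j$ the \emph{credit} of the column before and after block $(i,j)$.

We claim that the final credit $t_{j_1}$ equals $w_i$. This is clear if $j_0=j_1$. Suppose that $j_0<j_1$ and the claim fails. A credit that reaches $w_i$ stays there, so $t_{j-1}+z_j<w_i$ for every $j$. In particular, every vertical block has $h_j<w_i$, and hence
\begin{equation}\label{eq:shift}
\phi_{i,j}\equiv\phi_{i,j-1}+h_j\pmod{\eta_i}\qquad\text{for }j_0<j<j_1.
\end{equation}
Put $u_{j_0-1}=0$. For $j_0\le j<j_1$, let $u_j$ be $u_{j-1}+z_j$ rounded down to the set $\phi_{i,j}+\eta_i\mathbb Z$. By induction $u_j\le t_j$, since $u_j$ is either negative or a snap point that is at most $t_{j-1}+z_j$.

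Each of these roundings loses less than $\eta_i$. By~\eqref{eq:shift}, nothing is lost at a vertical block of weight $h_j$. By (b), a loss can therefore occur only at $j_0$ and at one other block. Now (a) gives
\[
t_{j_1-1}+z_{j_1}\ge u_{j_1-1}+z_{j_1}\ge (w_i+2\eta_i)-2\eta_i=w_i,
\]
a contradiction. Define row credits symmetrically. The final credit of row $j$ is then $h_j$.

\emph{Step 3: following the schedule.}
Consider a block $(i,j)$ of the schedule, with weight $z$ and cost $c$. Let $C$ be the cost of the schedule up to and including this block. Let $t_-,t$ be the column credits before and after the block, and let $t'_-,t'$ be the row credits. We prove by induction along the schedule that
\begin{align*}
\tilde f_{i,j}(t)&\le C\quad\text{if the block is the last one in its row},\\
\tilde g_{i,j}(t')&\le C\quad\text{if the block is the last one in its column}.
\end{align*}
By symmetry, consider the first statement. Since $t$ is a snap point, coarsening the output does not affect it. We have $t\le t_-+z$, and Step 2 gives $h_j=t'\le t'_-+z$.
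\begin{itemize}
\item In the first block, $t_-=t'_-=0$, so $c\max\{t,h_1\}\le cz=C$.
\item If the block is entered from below, then $t'_-=0$ and $z\ge h_j$. Its predecessor is the last block of its row. The first term of~\eqref{eq:rec} gives $\tilde f_{i,j}(t)\le\tilde f_{i,j-1}(t_-)+cz\le C$.
\item If the block is entered from the left, then $t_-=0$ and $z\ge t$. Its predecessor is the last block of its column. The second term gives $\tilde f_{i,j}(t)\le\tilde g_{i-1,j}(t'_-)+cz\le C$.
\end{itemize}
At block $(k,\ell)$ we have $t=w_k$, which proves the lemma.
\end{proof}

We next need a representation of the boundary functions. Its operations must take time logarithmic in the sizes of the functions involved, however many blocks have already been processed.

\begin{lemma}\label{lem:ds}
Continuous piecewise linear functions on closed intervals can be stored so as to support the following operations:
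\begin{enumerate}
\item create the minimum of one or two linear functions on an interval, or discard a function;
\item evaluate a function at a point, or add a linear function to it;
\item split a function at an interior point, or join two functions on adjacent intervals that agree at the common endpoint;
\item given $F$ on $[p_0,p_1]$, $c\ge0$, and $\mu\le F(p_0)$, replace $F$ by
\[
d\mapsto\min\Big\{\mu+c(d-p_0),\ \min_{p_0\le u\le d}\big[F(u)+c(d-u)\big]\Big\},
\]
or perform the mirror image of this operation.
\end{enumerate}
Each stored function has a positive integer \defn{size} and occupies space proportional to it. A newly created function has size at most $3$, and joining adds sizes. If the total size is $\Phi$ before an operation and $\Phi'$ after it, then $\Phi'\le\Phi+3$ and the operation takes $O((4+\Phi-\Phi')\log s)$ time, where $s\ge2$ bounds the sizes of the functions involved.
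\end{lemma}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

The main theorem follows by combining the two lemmas.

\begin{theorem}\label{thm:main}
Let $0\le\eps\le1/2$, and let $\delta$ be any nonnegative function. There is a deterministic algorithm that processes the rows in order and, while processing row $j$, outputs $(1+\eps)$-approximations of $D_{1,j},\dots,D_{k,j}$. It takes
\[
O\big(k\ell\log\min\{1/\eps,\,k+\ell\}\big)\text{ time}\qquad\text{and}\qquad O\big(k\min\{1/\eps,\,\ell\}\big)\text{ space}.
\]
In particular, for $\eps>0$, a $(1+\eps)$-approximation of $\DTW(x,y)$ can be computed in $O(k\ell\log(1/\eps))$ time and $O(\min\{k,\ell\}/\eps)$ space.
\end{theorem}
\begin{proof}
Let $X_i=w_1+\dots+w_i$ and $Y_j=h_1+\dots+h_j$. We index the functions by diagonals: $\tilde f_{i,j}(t)$ is stored at $d=X_{i-1}+t-Y_j$, and $\tilde g_{i,j}(t)$ is stored at $d=X_i-Y_{j-1}-t$.

Put $d_0=X_{i-1}-Y_{j-1}$. The left input of block $(i,j)$ then has domain $[d_0-h,d_0]$, and the lower input has domain $[d_0,d_0+w]$. By Lemma~\ref{lem:block}, the following steps produce the outputs.
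\begin{enumerate}
\item Compute $\mu$ and cap both inputs, using the mirrored operation for the left input. The cap of an infinite input is linear and is created directly.
\item Join the two caps, which both have value $\mu$ at $d_0$.
\item Add $c\cdot\min\{d-d_0+h,\ h,\ w,\ d_0+w-d\}$, a function with at most three linear pieces.
\item Split at $d_0+w-h$. The left part is the upper output, and the right part is the right output.
\end{enumerate}
We then report the value of the upper output at $t=w_i$. Altogether this takes $O(1)$ operations of Lemma~\ref{lem:ds}, so it raises the total size by $O(1)$.

If $\eps\le1/(k+\ell)$, we never coarsen. The outputs are exact and the total size is $O(k\ell)$. The time bounds of Lemma~\ref{lem:ds} telescope to $O(k\ell\log(k+\ell))$.

Otherwise, let $q=\lceil2/\eps\rceil$, and coarsen every output whose size exceeds $6(q+1)$. Lemma~\ref{lem:approx} gives the approximation ratio. To coarsen a function, we evaluate it at the snap points, discard it, and create and join at most $q+1$ new functions. This takes $O(q)$ operations, and the result has size at most $3(q+1)$. Each coarsening therefore lowers the total size by more than $3(q+1)$, so there are $O(k\ell/q)$ coarsenings. The algorithm thus performs $O(k\ell)$ operations in all, each on functions of size $O(q)$. Their time bounds telescope to $O(k\ell\log q)$.

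We keep one function and one offset for each column, and one of each for the current row. The space is therefore $O(kq)$. It is also $O(k\ell)$, by the bound on the total size. For the last statement of the theorem, exchange the strings and transpose $\delta$ if $k>\ell$.
\end{proof}

\subsection{Time-Bound for Integer Letter Distances}

The algorithm does not depend on unit-cost arithmetic with long numbers.

\begin{theorem}\label{thm:word}
If the letter distances are $O(\log n)$-bit integers, where $n=|x|+|y|$, then Theorem~\ref{thm:main} holds on a word RAM with $O(\log n)$-bit words.
\end{theorem}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\section{Lower Bounds}

A simple adversary argument shows that our running time is optimal for fixed $\eps$, even among algorithms that compute only $D_{k,\ell}$.

\begin{observation}\label{obs:query}
For $k,\ell\ge5$, any bounded-error algorithm that approximates $\DTW(x,y)$ within a finite factor for every $\{0,1\}$-valued $\delta$ must evaluate $\delta$ at $\Omega(k\ell)$ pairs.
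\end{observation}
\begin{proof}
Use distinct letters and runs of length one. Set $\delta_{i,j}=0$ if $i\in\{1,k\}$, or if $j\equiv1\pmod4$ and $i\le k-2$, or if $j\equiv3\pmod 4$ and $i\ge3$. Set all other costs to $1$. The zero-cost blocks form two combs that do not touch, even diagonally. One contains $(1,1)$ and the other contains $(k,\ell)$, so the distance is positive. It becomes zero if we set any single cost with $3\le i\le k-2$, $j\equiv2\pmod4$, and $j<\ell$ to zero. The algorithm must therefore solve unstructured search over $\Omega(k\ell)$ entries.
\end{proof}

\subsection{The Dependence on $\eps$ for Online Algorithms}

\begin{definition}
An \defn{online algorithm} knows $\eps$ and all run lengths in advance, and works in rounds $j=1,\dots,\ell$. The costs $\delta_{1,j},\dots,\delta_{k,j}$ become available at the start of round $j$ and remain available afterwards. During round $j$, the algorithm must output $(1+\eps)$-approximations of $D_{1,j},\dots,D_{k,j}$. A randomized algorithm must, on every input, get all outputs right with probability at least $2/3$.
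\end{definition}

We count steps in an algebraic computation tree. A step applies one of $+,-,\times,\div$ to two operands, branches on the sign of an operand, or outputs an operand. An operand is a real constant, an available cost, or the result of an earlier step. All other work is free, and a randomized algorithm is a distribution over trees. This model includes the algorithm of Theorem~\ref{thm:main}.

\paragraph{The hard instances.}
Let $B$ be a power of two with $2B+2\le k$ and $B+2\le\ell$. Put $K=3B^2$ and $U=16B^4$. For $0\le j<B$, let $\rho(j)$ be the number obtained by reversing the $\log B$ bits of $j$. Set $V_{-1}=0$ and $V_j=B(j+1)-\rho(j)$. The $V_j$ are strictly increasing and at most $B^2$.

The string $x$ consists of $\kappa=\lfloor k/(2B+2)\rfloor$ groups of runs, and $y$ consists of $\kappa'=\lfloor\ell/(B+2)\rfloor$ groups. Every group starts with a \emph{free} run of length $1$, followed by a \emph{ramp} run of length $2B^2$. A group of $x$ continues with \emph{data} runs numbered $1,\dots,2B$, each of length $B$. A group of $y$ continues with data runs numbered $0,\dots,B-1$, where run $j$ has length $V_j-V_{j-1}$. We append free runs until the strings have $k$ and $\ell$ runs, and we give each run its own letter.

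A block costs $0$ if one of its runs is free or both are ramps. It costs $K$ if one run is a ramp and the other is a data run. A block of two data runs costs $2K+\xi$, where its \defn{digit} $\xi$ is chosen independently and uniformly from $\{0,\dots,B-1\}$.

The data blocks of a pair of groups form a \defn{gadget}. Within a gadget we use the local numbering of the runs, and we identify block $(i,j)$ with the rectangle $[B(i-1),Bi]\times[V_{j-1},V_j]$. Let $c(X,Y)$ be the cost of the block containing the point $(X,Y)$, and define
\[
G(X,Y)=K|X-Y|+\int_0^{\min\{X,Y\}}c(X-u,Y-u)\,du .
\]

\begin{lemma}\label{lem:gadget}
The prefix distance at block $(i,j)$ of a gadget is $G(Bi,V_j)$, which is an integer smaller than $U$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

A \defn{dyadic pair} $v=(I,I')$ consists of two intervals of data rows in the same group,
\[
I=\{j_0,\dots,j_0+t-1\},\qquad I'=\{j_0+t,\dots,j_0+2t-1\},
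\]
where $t\le B/2$ is a power of two and $2t$ divides $j_0$. Its \defn{hidden digits} are the digits of the blocks $(i,j)$ with $i\le B$ and $j\in I$, in all $\kappa$ gadgets that meet these rows. There are $m_v=\kappa Bt$ of them.

\begin{lemma}\label{lem:decode}
For each dyadic pair $v$, there are $m_v$ prefix distances in the rows of $I'$ that determine the hidden digits of $v$, once all other digits are fixed.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gadget}, we may treat the gadgets separately. The smallest value of $X-Y$ on block $(i,j)$ is
\[
d_{i,j}=B(i-1)-V_j=B(i-j-2)+\rho(j).
\]
For $j\in I$, the numbers $\rho(j)-\rho(j_0)$ are distinct multiples of $B/t$ in $[0,B)$. Hence the values $d_{i,j}$ of any two hidden blocks differ by at least $B/t$.

Match the hidden block $(i,j)$ with the prefix distance at block $(i+t-1,j+t)$. Since $\rho(j+t)=\rho(j)+B/(2t)$, the upper-right corner of the latter block lies on the diagonal
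\[
X-Y=d_{i,j}+B/(2t).
\]
Below that corner, this diagonal crosses the interior of block $(i,j)$. It misses every hidden block with a larger value of $d$. Order the hidden blocks by $d$. The matched distances are then an affine function of the hidden digits, whose matrix is triangular with positive diagonal entries.
\end{proof}

We use the following case of a theorem of Basu, Pollack, and Roy~\cite{BPR05}. Let $Z\subseteq\mathbb R^N$ be a real algebraic set of dimension at most $r$, defined by polynomials of degree at most two. Then $s$ polynomials of degree at most two realize at most $\sum_{0\le j\le r}\binom sj4^j\cdot2\cdot3^{N-1}$ sign patterns on $Z$. For real $r$ with $0<r\le s$, this number is at most
\begin{equation}\label{eq:bpr}
(4es/r)^r\,3^N .
\end{equation}

\begin{theorem}\label{thm:lower}
Let $k,\ell\ge2$ and $0\le\eps\le1/2$, and put $L=\log\min\{1/\eps,k,\ell\}$. Every randomized online algorithm takes $\Omega(k\ell L)$ expected steps on some input in the algebraic computation tree model. On a word RAM with $\omega$-bit words, where $\omega=\Omega(\log n)$, it takes $\Omega(k\ell L^2/\omega)$ expected time.
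\end{theorem}
\begin{proof}
There are $k\ell$ outputs, so we may assume that $L$ exceeds a large constant. Choose the largest power of two $B$ with $2B+2\le k$, $B+2\le\ell$, and $U\le1/\eps$. Then $\log B=\Theta(L)$. By Lemma~\ref{lem:gadget}, the integer part of a correct output in a gadget is the exact distance.

\emph{Algebraic computation trees.}
Let $T$ be the total number of steps. For a dyadic pair $v=(I,I')$, let $T_v$ be the number of steps in the rounds of $I\cup I'$. Let $R_v$ be the number of times that a step in $I'$ uses an operand produced in $I$, where a cost counts as produced in the round of its row. Each row belongs to at most $\log B$ dyadic pairs. For any two rows, at most one pair has the first in $I$ and the second in $I'$. Therefore
\begin{equation}\label{eq:sum}
\sum_v\Big(\frac{T_v}{\log B}+R_v\Big)\le3T,
\qquad
\sum_vm_v=\frac{\kappa\kappa'B^2}{2}\log B=\Omega(k\ell L).
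\end{equation}

Fix $v$, the tree, and all digits other than the hidden digits of $v$. Put $m=m_v$, $r=m/18$, and $\tau=r\log B$. Call an assignment of the hidden digits \emph{good} if all outputs are correct, $T_v\le\tau$, and $R_v\le r$. We bound the number of good assignments.

The computation before $I$ does not depend on the hidden digits, so its results are constants. Good assignments follow at most $3^\tau$ different paths of the tree through the rounds of $I\cup I'$. Fix one such path.

Following Ben-Or~\cite{B83}, we describe the steps in $I'$ by equations. Introduce a variable for each operand imported from $I$, for the result of each arithmetic or output step in $I'$, and for the reciprocal of each divisor in $I'$. There are $N\le r+2\tau$ variables, and each step imposes equations of degree at most two. The imported variables determine all the others, so the solution set $Z$ has dimension at most $r$.

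Compare each of the $m$ outputs selected in Lemma~\ref{lem:decode} with each of the integers $1,\dots,U$. This gives $s=mU$ linear polynomials. By that lemma, distinct good assignments on our path give points of $Z$ with distinct sign patterns. Applying~\eqref{eq:bpr} and summing over the paths, we find that the number of good assignments is at most
\[
3^\tau(72eU)^r\,3^{r+2\tau}=\big(3456e\,B^{4+3\log3}\big)^r\le B^{9r}=B^{m/2}\le B^m/3 .
\]
Here we used that $4+3\log3<9$ and that $B$ is large.

There are $B^m$ equally likely assignments. Averaging over the tree and the other digits, the assignment is good with probability at most $1/3$, while all outputs are correct with probability at least $2/3$. So with probability at least $1/3$ we have $T_v>\tau$ or $R_v>r$. It follows that $\mathbb E[T_v/\log B+R_v]\ge m_v/54$, and~\eqref{eq:sum} gives $\mathbb E[T]=\Omega(k\ell L)$.

\emph{Word RAM.}
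Regard registers as memory cells, and regard the costs of a row as written to memory at the start of its round. Let $R_v$ now count the cells that are read in $I'$ at a moment when their most recent write was in $I$. As before, each read is counted for at most one $v$.

Fix the random bits and the non-hidden digits. The addresses and contents of these $R_v$ cells suffice to simulate the rounds of $I'$, because every other read returns a value written before $I$ or during $I'$. Take $r=m_v\log B/(4\omega+2)$. There are at most $2^{(2\omega+1)r}=B^{m_v/2}$ lists of at most $r$ addresses and contents. By Lemma~\ref{lem:decode}, at most this many assignments have both correct outputs and $R_v\le r$. Hence $\mathbb E[R_v]\ge r/3$. Summing over $v$ gives $\Omega(k\ell L^2/\omega)$.
\end{proof}

For $k=\ell$, the hard instances have $n=O(k^2)$. So when $\eps\le k^{-\Omega(1)}$, including the exact case, the online bound $\Theta(k^2\log k)$ is also tight on a word RAM with $\Theta(\log n)$-bit words.

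\section{Conclusion}

A $(1+\eps)$-approximation of DTW between run-length encoded strings can be computed with $O(\log(1/\eps))$ time per pair of runs and $O(1/\eps)$ space per run. The time bound is optimal for fixed $\eps$. For online algebraic algorithms and polynomially related $k$ and $\ell$, Theorems~\ref{thm:main} and~\ref{thm:lower} determine the complexity at every accuracy.

We have not shown that the factor $\log(1/\eps)$ is necessary when both strings are given in advance and only $\DTW(x,y)$ is requested. Our lower bounds also use letter distances that are not metrics, so faster algorithms may exist for particular metrics. Finally, the online bounds do not match when $\min\{k,\ell\}$ is subpolynomial in both $\max\{k,\ell\}$ and $1/\eps$.

\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:schedule}]
Take two time warps of the prefixes that have equal length. Each position lies in the expansion of one run of each string, and so belongs to a block. Give each block a weight equal to its number of positions. The blocks that occur form a sequence that is nondecreasing in both coordinates. Inserting blocks of weight zero turns it into a schedule of the same cost that covers all the required rows and columns.

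Conversely, a covering schedule with integer weights describes two time warps of the same cost. It remains to see that real weights do not help. For a fixed sequence of blocks, choosing the weights is a linear program. Its constraint matrix is the incidence matrix of a bipartite graph whose vertices are the rows and columns. This matrix is totally unimodular and the run lengths are integers, so the program has an integral optimum.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
In the first block both caps are $t\mapsto ct$, and the formulas are immediate. In any other block, consider the two terms of~\eqref{eq:rec} for $f_{i,j}(t)$. For $t\le h$, they equal
\[
f(0)+ch\qquad\text{and}\qquad ct+\min_{0\le u\le h-t}\big[g(u)+c(h-t-u)\big],
\]
whose minimum is $\bar g(h-t)+ct$. For $t\ge h$, they equal
\[
ch+\min_{0\le u\le t-h}\big[f(u)+c(t-h-u)\big]\qquad\text{and}\qquad g(0)+ct,
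\]
whose minimum is $\bar f(t-h)+ch$.

Let $t'<t$. The definition of the cap gives $\bar f(t)\le\bar f(t')+c(t-t')$. Since $f$ is nondecreasing, replacing a candidate $u$ by $\min\{u,t'\}$ also gives $\bar f(t')\le\bar f(t)$. The inner minimum in the cap is attained at $0$, at $t$, or at a breakpoint of $f$. Thus $\bar f$ is continuous and piecewise linear with slopes in $[0,c]$, and so is $\bar g$.

A slope $\sigma$ of a cap becomes a slope $\sigma$ or $c-\sigma$ of the output. The two formulas agree at $t=h$ because $\bar f(0)=\bar g(0)=\mu$. The argument for $g_{i,j}$ is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ds}]
We divide the domain of a function at points called \defn{anchors}, so that the function is concave between consecutive anchors. Its restriction $A$ to such an interval $[p,p']$ is an \defn{arch}. The \defn{chord slope} of the arch is $(A(p')-A(p))/(p'-p)$.

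\emph{Arches.}
An arch stores its endpoints, its values there, and a balanced tree containing the lines of its pieces from left to right. The lines are stored relative to a common linear offset, so adding a linear function takes constant time. Breakpoints are computed from neighboring lines when needed. The size of a function is its number of arches plus its number of stored lines.

Let $\lambda$ be a line with $\lambda(p)\le A(p)$. To \emph{trim} $A$ by $\lambda$ is to replace $A$ by $\min\{A,\lambda\}$. By concavity, the set on which $A\ge\lambda$ is an interval $[p,p^*]$. If $p^*=p$, nothing changes. Otherwise we delete, from the front, the lines whose pieces lie in $[p,p^*]$, and we insert $\lambda$. This takes $O(\log s)$ time, plus $O(\log s)$ per deleted line.

If $\lambda(p)=A(p)$, trimming does not increase the number of lines. Indeed, $A-\lambda$ is then linear on the first piece and zero at $p$. So if $p^*>p$, it is nonnegative on the whole first piece, and that piece is deleted. Trimming from the right is symmetric.

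\emph{Deferred updates.}
The arches of a function are the leaves of a balanced tree that supports split and join. Each node stores the interval spanned by its arches, their smallest and largest chord slopes, and a pending \emph{tag}. A tag $(\alpha,\beta,\lambda)$, where $\lambda$ is linear, acts on each arch below the node by
\[
A(d)\ \mapsto\ \min\{A(d),\ A(p)+\alpha(d-p),\ A(p')+\beta(d-p')\}+\lambda(d).
\]
We omit the corresponding term if $\alpha=\infty$ or $\beta=-\infty$.

A tag will be applied only to arches whose chord slopes lie in $[\beta,\alpha]$. The minimum then leaves the endpoint values unchanged, so every chord slope simply increases by the slope $\sigma$ of $\lambda$. For the same reason, applying $(\alpha,\beta,\lambda)$ and then $(\alpha',\beta',\lambda')$ has the same effect as applying
\[
\big(\min\{\alpha,\alpha'-\sigma\},\ \max\{\beta,\beta'-\sigma\},\ \lambda+\lambda'\big).
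\]
A tag can therefore be applied to a node, or pushed to its children, in constant time. Consequently the usual tree operations take $O(\log s)$ time, and so does finding the leftmost arch whose chord slope exceeds a given value.

Before accessing the lines of an arch, we \emph{open} it. That is, we push all tags down to its leaf and execute the resulting tag by two trims and a change of offset. Both trims use lines through an endpoint of the arch, so opening never increases the size. It takes $O(\log s)$ time, plus $O(\log s)$ per unit decrease in size.

Operations 1--3 now meet the stated bounds. Evaluation opens one arch and searches its lines. Adding $\lambda$ applies the tag $(\infty,-\infty,\lambda)$ at the root. A split opens and splits at most one arch, which adds at most one arch and one line. A join concatenates the trees of arches.

\emph{Capping.}
We describe operation 4; its mirror image is symmetric. Let $p$ be an anchor other than $p_1$, and let $\lambda$ be a line of slope $c$ with $\lambda(p)\le F(p)$. To \emph{shoot} $\lambda$ from $p$, delete successive arches, starting at $p$, for as long as their right endpoints lie strictly above $\lambda$. By concavity, $F\ge\lambda$ on all the deleted arches. There are two cases.
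\begin{itemize}
\item If we reach $p_1$, insert the single arch $\lambda$ on $[p,p_1]$.
\item Otherwise the next arch has its left endpoint on or above $\lambda$ and its right endpoint on or below $\lambda$. Open it and trim it by $\lambda$. If any arch was deleted, this left endpoint was strictly above $\lambda$, so $\lambda$ is now the first piece. In that case, extend this piece back to $p$.
\end{itemize}
In both cases we obtain one arch of chord slope at most $c$. On its interval $F$ has been replaced by $\min\{F,\lambda\}$, and elsewhere $F$ is unchanged.

The cap is computed in three steps.
\begin{enumerate}
\item[(i)] Shoot $\mu+c(d-p_0)$ from $p_0$.
\item[(ii)] While some arch has chord slope greater than $c$, let $p$ be the left anchor of the leftmost such arch, and shoot $F(p)+c(d-p)$ from $p$.
\item[(iii)] Apply the tag $(c,-\infty,0)$ at the root.
\end{enumerate}

For correctness, let $H$ be the cap of the original function. We have $H(p_0)=\mu$, and $H(d)\le H(p)+c(d-p)$ whenever $d\ge p$. Every shot therefore keeps the current function between $H$ and the original function, and it keeps the function continuous. Capping is monotone and fixes $H$, so the cap of the current function is always $H$.

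After step (ii), we have $F(p_0)=\mu$ and all chord slopes are at most $c$. Consider a point $d$ in an arch with left anchor $p$. The function $F(u)-cu$ is concave on each arch, so its minimum over $[p_0,d]$ is attained at an anchor or at $d$. Its values at the anchors are nonincreasing. Hence $H(d)=\min\{F(d),F(p)+c(d-p)\}$, which is what step (iii) produces.

For the running time, we account for openings as above. Apart from its opening, a shot that deletes $\nu$ arches and lines in total takes $O((1+\nu)\log s)$ time. The shot in step (i) increases the size by at most one. At most one shot deletes all arches up to $p_1$, since no chord slope exceeds $c$ afterwards, and that shot does not increase the size. Every other shot deletes at least one arch together with its lines, so $\nu\ge2$, and it inserts only one line. It therefore lowers the size by at least $\nu/2$. Summing over the shots gives the stated bound.
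\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:word}]
If the algorithm coarsens, then $q=O(k+\ell)$. In that case, multiply all run lengths by $q$, and return the outputs as fractions with denominator $q$. This is valid because, by Lemma~\ref{lem:schedule}, all prefix distances are multiplied by exactly $q$. All snap points are now integers.

In the data structure of Lemma~\ref{lem:ds}, anchors arise only at the diagonals of block corners and at snap points, so they are integers. Every line that is introduced has integer slope and passes through an integer point, and every added linear function has integer coefficients. By induction, all anchor values and all coefficients are integers.

Anchor values are polynomially bounded in $n$, by Lemmas~\ref{lem:block} and~\ref{lem:approx}. Each finite coefficient of a tag or offset is a signed sum of $O(k\ell)$ polynomially bounded parameters of operations. A line stored during a trim is obtained from an anchor, its value, a block cost or tag slope, and the offset of its arch. Its coefficients are thus polynomially bounded too. Chord slopes and breakpoints are ratios of such integers, and we compare them by cross-multiplication. Every arithmetic step therefore involves $O(1)$ words.
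\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
We show that all boundary functions of the gadget are restrictions of $G$.

Consider first the lower side of the gadget, at position $X=B(i-1)+t$ in data column $i$. The relevant schedules end in the ramp row. One of them runs along the first row of the whole grid to the free column of this group, climbs to the ramp row, and then moves right. It covers all required rows, and all columns before the data columns of the group, at no cost. It pays $KX$ in the data columns.

No schedule is cheaper. If a schedule reaches the ramp row before the data columns of the group, it must place weight at least $X$ on blocks of cost $K$. Otherwise it must cover the entire ramp row, whose length is $2B^2\ge X$, using blocks of cost $K$. So the boundary value is $KX=G(X,0)$. Symmetrically, the value on the left side of the gadget is $KY=G(0,Y)$.

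We now prove by induction that the outputs of block $(i,j)$ are restrictions of $G$, and that their slopes differ from $K$ by at most $(i+j)B$. The inputs are restrictions of $G$, so they agree at the lower-left corner. Their slopes differ from $K$ by at most $(i+j-1)B\le3B^2=K$. They therefore lie in $[0,2K]\subseteq[0,c]$, where $c$ is the cost of the block, and capping changes neither input.

By Lemma~\ref{lem:block}, each output value is then the input value on the same diagonal, plus $c$ times the horizontal extent of that diagonal in the block. This agrees with $G$. An input slope $\sigma$ becomes $\sigma$ or $c-\sigma$, and $|c-\sigma-K|\le|\sigma-K|+B$. This completes the induction.

Finally, all corners and costs are integral, so $G(Bi,V_j)$ is an integer. Since every cost is at most $3K$, it is at most $K\cdot2B^2+3K\cdot B^2=15B^4<U$.
\end{proof}

\end{document}
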